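\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title[Schubert problems which split in every direction]{Schubert problems which split in every generic direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real solutions to Schubert problems are usually obtained from carefully chosen flags. We show that on a logarithmic scale almost any flags will do. Write the flags in Lusztig's coordinates. For a Schubert problem on a Grassmannian, all solutions are real as soon as the logarithms of the absolute values of these coordinates avoid a bounded neighbourhood of finitely many hyperplanes, whatever the signs. The reason is that every generic monomial degeneration of the flags is multiplicity-free, over any field. The same holds for all Levi-movable problems of types $A$, $D$ and $E$, and for two lists of conditions with separated descents in type $A$. The proof rests on an identity, valid for every simple group, between tensors attached to chains in the Bruhat order.
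\end{abstract}

\maketitle

\section{Introduction}

A Schubert problem asks for the points common to several Schubert varieties whose codimensions add up to the dimension of the ambient flag variety. Sottile~\cite{So} proved Pieri's formula by an explicit deformation in which no multiplicities appear. He deduced that certain problems with five conditions can have only real solutions. He proposed that products on any flag variety should be understood in the same way, through chains in the Bruhat order together with data accounting for multiplicities. We locate the source of the multiplicities: in the simply laced case, they are those of a factorization problem in a unipotent group. For Grassmannians, and for many other problems, that factorization problem is linear. It follows that every generic degeneration in a large family is free of multiplicities.

Let $G$ be a split, simple, simply connected group over a field $k$. Let $B$ and $B^-$ be opposite Borel subgroups, and let $X=G/B$, of dimension $N$. Consider a Schubert problem $(w_1,\ldots,w_m)$ on $X$ with $m\geq3$ conditions and intersection number $c>0$. Problems on any $G/P$ are included, by lifting. For $1<j<m$ choose a reduced word $(i_1,\ldots,i_N)$ for the longest element of the Weyl group. Let $Y_j=y_{i_1}(*)\cdots y_{i_N}(*)$ be the corresponding product of negative simple root elements, each with its own parameter~\cite{Lu}. This gives $n=(m-2)N$ parameters $a=(a_1,\ldots,a_n)$ and flags
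\begin{equation}\label{eq:flags}
F_1=B^-,\qquad F_2=B,\qquad F_{j+1}=Y_2\cdots Y_jB\quad(1<j<m).
\end{equation}
A general $m$-tuple of flags is a translate of one of these. We study
\begin{equation}\label{eq:int}
\Omega_{w_1}F_1\cap\Omega_{w_2}F_2\cap\cdots\cap\Omega_{w_m}F_m .
\end{equation}

Suppose that $G$ is simply laced and that the problem is \emph{balanced} or \emph{unimodal} (\S\ref{sec:classes}). These classes contain:
\begin{enumerate}
\item[(i)] every problem on a Grassmannian, or on another minuscule variety of $G$;
\item[(ii)] every Levi-movable problem~\cite{BK} on any $G/P$;
\item[(iii)] in type $A$, every problem whose conditions can be arranged in two lists with separated descents, in particular every problem whose conditions are pulled back from Grassmannians.
\end{enumerate}
Theorem~\ref{thm:split} shows that $\RR^n$ is then covered by finitely many unimodular cones, on each of which all $c$ solutions are given by power series over $k$ in the dual monomials. For $k=\RR$, Theorem~\ref{thm:real} gives the following consequence.

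\medskip
\noindent{\em There are finitely many hyperplanes in $\RR^n$ and a constant $C$ such that \eqref{eq:int} is transverse and consists of $c$ real points whenever $(\log|a_1|,\ldots,\log|a_n|)$ has distance greater than $C$ from each hyperplane.}
\medskip

Thus, if the signs of the $a_i$ are arbitrary and their logarithms are chosen uniformly in a ball of radius $R$, then all solutions are real with probability $1-O(1/R)$. The displayed statement also holds over every other local field, in any characteristic. In \S\ref{sec:chains} we interpret $c$ as the number of preimages of a general point under a piecewise unimodular map, whose pieces identify two bilinear forms attached to chains in the Bruhat order.

For Grassmannians, Vakil~\cite{V1,V2} constructed one multiplicity-free sequence of degenerations and deduced that every problem has a fully real instance. Mukhin, Tarasov and Varchenko~\cite{MTV} proved that flags osculating a real rational normal curve give such an instance. Purbhoo~\cite{Pu} extended this to maximal orthogonal Grassmannians, and Karp and Purbhoo~\cite{KP} treated secant flags for divisor conditions. Conditions pulled back from Grassmannians are the subject of the monotone conjecture~\cite{RSSS}. These works concern special flags. For flags drawn from the orthogonally invariant measure, the expected number of real solutions can be far smaller than $c$~\cite{BL}.

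Our method is closest to that of Hodges and Yin~\cite{HY}. For three flags in type $A$, and weights satisfying Monge inequalities, they prove that the Deodhar parameters of a solution have independent valuations, by comparing two decompositions of one tensor. They then express $c$ as a sum of ramification indices, which can exceed 1. The use of these parameters and the rank argument in Corollary~\ref{cor:indep} are their ideas. Theorem~\ref{thm:tensor} is a type-uniform counterpart of their tensor identity, and its skew part is modelled on the $K_2$-class of Fock and Goncharov~\cite{FG}. What we add is that the determinant of the identity controls ramification, and that for the problems above the parameters generate the field of definition of a solution.

We do not decide whether every problem on a flag variety of type $A$ has a fully real instance. Nor do we give an efficient combinatorial rule for $c$. The restriction to simply laced groups is necessary, as we show in Appendix A.

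\section{Geometry of closed galleries}

\subsection{Preliminaries}\label{sec:prelim}
In this section $G$ need not be simply laced. Write $B=TU$. Let $W$ be the Weyl group, $w_0$ its longest element, and $\Phi^+$ the positive roots. For each simple root $\alpha_i$ fix a homomorphism $SL_2\to G$. Let $x_i(z)$, $y_i(z)$ and $\dot s_i$ be the images of
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $z\neq0$,
\begin{equation}\label{eq:sl2}
x_i(z)\,\dot s_i\ =\ y_i(1/z)\,\alpha_i^\vee(z)\,x_i(-1/z).
\end{equation}
Let $(\ ,\ )$ be the $W$-invariant form for which short coroots have square length 2.

A flag $H=hB$ has \emph{position} $w$ relative to $F=gB$ if $h^{-1}g\in BwB$. The flags are \emph{opposite} if $w=w_0$. The flags in position $w$ relative to $F$ form a Schubert cell. Its closure $\Omega_wF$ has codimension $|w|:=N-\ell(w)$. Put
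$$
\Phi_w:=\Phi^+\cap w\Phi^+,\qquad U_w:=U\cap wUw^{-1},
$$
so that $\dim U_w=|w|$. A \emph{Schubert problem} is a list $(w_1,\ldots,w_m)$ with $\sum|w_j|=N$. We read $j$ modulo $m$, and we always assume that $m\geq3$ and $c>0$. For general flags, \eqref{eq:int} lies in the open cells and is a finite scheme of length $c$, in any characteristic~\cite{Kl}.

Schubert conditions on $G/P$ correspond to cosets $W_Pw$. We lift a problem on $G/P$ by taking $w_1$ minimal in its coset and the other $w_j$ maximal. The first cell then maps isomorphically to its image, and the other conditions are pullbacks. So for general flags the two problems have the same scheme of solutions.

\subsection{The parameters $p_l$ and the tensor $E(H)$}\label{sec:param}
Let $K$ be an infinite field containing $k$. A \emph{gallery} of type $(i_1,\ldots,i_M)$ is a sequence $g_0,\ldots,g_M\in G(K)$ with
$$
g_l=g_{l-1}\,x_{i_l}(z_l)\,\dot s_{i_l},\qquad z_l\in K.
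$$
It is \emph{closed} if $g_MB=g_0B$. Given a reduced word for $w_0$, each flag opposite to $g_0B$ is the end of exactly one gallery of that type starting at $g_0$. The cosets $g_lU$ of this gallery depend only on $g_0U$ and its end.

Let $H=hB\in X(K)$. By the Bruhat decomposition, $h^{-1}g_l\in U\eta_lU$ for a unique $\eta_l$ in the normalizer of $T$. Let $v_l\in W$ be the class of $\eta_l$. We recall from~\cite{De,MR} how these evolve. Put $i=i_l$ and write $h^{-1}g_{l-1}=u\eta_{l-1}u'$. Then $u'x_i(z_l)\dot s_i=x_i(z')\dot s_iu''$ with $u''\in U$, where $z'-z_l$ is the $\alpha_i$-coordinate of $u'$. There are three cases.
\begin{enumerate}
\item[(1)] If $v_{l-1}\alpha_i>0$, then $\eta_l=\eta_{l-1}\dot s_i$. We call $l$ an \emph{ascent}.
\item[(2)] If $v_{l-1}\alpha_i<0$ and $z'=0$, then $\eta_l=\eta_{l-1}\dot s_i$. We call $l$ a \emph{descent}.
\item[(3)] If $v_{l-1}\alpha_i<0$ and $z'\neq0$, then $\eta_l=\eta_{l-1}\alpha_i^\vee(z')$, by \eqref{eq:sl2}. We call $l$ a \emph{stay}, with \emph{parameter} $p_l:=z'$ and \emph{root} $\beta_l:=-v_l\alpha_i\in\Phi^+$.
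\end{enumerate}
The sequence of cases is the \emph{pattern}. The pattern and parameters depend only on $H$ and the cosets $g_lU$, and are invariant under $G(K)$.

Fix $H$ and $g_0$. The galleries with a given pattern form an irreducible family, with one free coordinate $z'$ for each ascent and each stay. If the parameters are also fixed, the family is irreducible with one free coordinate for each ascent.

Let $\nu$ be a valuation of $K$, trivial on $k$, with values in an ordered $\QQ$-vector space $\Gamma$. Put $\pi_l:=\nu(p_l)$ and define
$$
E(H)\ :=\ \sum_l\tfrac12(\beta_l^\vee,\beta_l^\vee)\,\pi_l\otimes\pi_l\ +\ \sum_{j<l}(\beta_j^\vee,\beta_l^\vee)\,\pi_j\otimes\pi_l\ \in\ \Gamma\otimes_\QQ\Gamma,
$$
where the sums run over the stays. The matrix of coefficients is triangular and invertible. It is unitriangular when $G$ is simply laced.

\subsection{Theorem}\label{thm:tensor}
{\em For a closed gallery, the tensor $E(H)$ is the same for all $H\in X(K)$.}

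\subsection{Remark}\label{rem:t}
We apply this to the flags \eqref{eq:flags}. Choose two more reduced words for $w_0$, to join $F_1$ to $F_2$ and $F_m$ to $F_1$. This gives a closed gallery of length $mN$, whose $j$th \emph{side} runs from $F_j$ to $F_{j+1}$. We take $g_0=(\dot s_{i_1}\cdots\dot s_{i_N})^{-1}$, so that $g_N=1$. In this remark we number the $a_l$ by their positions $N<l\leq(m-1)N$ in the gallery.

For $H=F_1$ the first side consists of ascents, the last consists of descents, and the $n$ steps between are stays. Call their parameters $t_l$. Indeed, induction with \eqref{eq:sl2} gives
$$
g_lU=y_{i_{N+1}}(a_{N+1})\cdots y_{i_l}(a_l)\,\tau_lU,\qquad
\tau_l=\tau_{l-1}\alpha_{i_l}^\vee(t_l),\qquad
t_l=\frac{1}{a_l\,\alpha_{i_l}(\tau_{l-1})},
$$
with $\tau_N=1$. So the $t_l$ and the $a_l$ are related by an invertible monomial substitution. In particular, $a$ is a rational function of the flags, and $a\mapsto(F_3,\ldots,F_m)$ is birational onto $X^{m-2}$. Let $\mathsf E_0$ be the matrix of coefficients of $E(F_1)$.

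\subsection{Corollary}\label{cor:indep}
{\em Suppose that the $\nu(a_l)$ are linearly independent, and that $H\in X(K)$ has position $w_j$ relative to $F_j$ for all $j$.
\begin{enumerate}
\item[(1)] On the $j$th side, $H$ has $|w_j|$ ascents and $|w_{j+1}|$ descents. It has $n$ stays in all.
\item[(2)] The $\pi_l$ are a basis of the $\QQ$-span of the $\nu(t_l)$. If $S$ is the matrix expressing them in terms of the $\nu(t_l)$, and $\mathsf E$ is the matrix of coefficients of $E(H)$, then $S^{\mathsf T}\mathsf ES=\mathsf E_0$.
\item[(3)] If $G$ is simply laced, then $\det S=\pm1$.
\end{enumerate}}

\noindent{\bf Proof:}
Suppose the $j$th side has $d_j$ descents. The galleries with the same start and pattern as this side form a family of dimension $N-d_j$. Their ends are distinct flags, and $H$ has position $w_{j+1}$ relative to each of them. Hence $N-d_j\leq\ell(w_{j+1})$, that is, $d_j\geq|w_{j+1}|$. A closed gallery has as many ascents as descents, so there are at most $mN-2N=n$ stays.

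By Remark~\ref{rem:t}, the tensor $E(F_1)$ has rank $n$, and its factors span the same space as the $\nu(t_l)$. By Theorem~\ref{thm:tensor} this tensor equals $E(H)$. So there are exactly $n$ stays and the $\pi_l$ are a basis of that space. Therefore $d_j=|w_{j+1}|$, and the $j$th side has $d_j+\ell(w_{j+1})-\ell(w_j)=|w_j|$ ascents. Comparing coefficients gives (2), and taking determinants gives (3). \qed

\subsection{A central extension}\label{sec:ext}
Let $A\subset\Gamma\otimes\Gamma$ be the space of skew tensors, and write $x\wedge y=x\otimes y-y\otimes x$. The pairing $\{f,f'\}:=\nu(f)\wedge\nu(f')$ on $K^\times$ is bimultiplicative. It satisfies $\{f,1-f\}=0$, because either one of $\nu(f)$, $\nu(1-f)$ vanishes or they are equal. By Matsumoto's theorem~\cite[\S5]{Ma} (see also~\cite[\S\S6--7]{St}), this pairing is the symbol of a central extension $\hat G$ of $G(K)$ by $A$. We use the following standard properties of $\hat G$.
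\begin{enumerate}
\item[(a)] Root elements have canonical lifts, and these are permuted under conjugation by any lift of an element normalizing $T$. The lifts of positive root elements generate a group $\hat U$ which maps isomorphically to $U(K)$.
\item[(b)] With the usual lifts $\hat s_i$ of $\dot s_i$ and $\hat h_i(f)$ of $\alpha_i^\vee(f)$, the identity \eqref{eq:sl2} holds in $\hat G$. Moreover $\hat s_i\hat h_i(f)\hat s_i^{-1}=\hat h_i(f)^{-1}$, since $\{f,f\}=0$.
\item[(c)] The commutator of $\hat h_i(f)$ and $\hat h_j(f')$ is $(\alpha_i^\vee,\alpha_j^\vee)\{f,f'\}$.
\item[(d)] The symbol vanishes on $k^\times$, so the lifts of root elements defined over $k$ generate a copy of $G(k)$. Hence the $\hat s_i$ generate a finite group $\hat W$.
\end{enumerate}

Let $\hat T$ be the preimage of $T(K)$. An element $x\in\hat T$ has a valuation $\nu(x)$ in the tensor product of the coroot lattice with $\Gamma$. If $\nu(x)=\sum\xi_i\otimes\gamma_i$ and $\nu(y)=\sum\xi'_j\otimes\gamma'_j$, put
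$$
\langle x,y\rangle:=\sum(\xi_i,\xi'_j)\,\gamma_i\otimes\gamma'_j,\qquad
\omega(x,y):=\tfrac12\bigl(\langle x,y\rangle-\langle y,x\rangle\bigr)\in A.
$$
Both pairings are invariant under conjugation by $\hat W$.

\subsection{Lemma}\label{lem:lambda}
{\em There is a function $\lambda:\hat T\to A$, invariant under conjugation by $\hat W$, with $\lambda(xy)=\lambda(x)+\lambda(y)+\omega(x,y)$. It vanishes on every $\hat h_i(f)$ and on $\hat W\cap\hat T$.}
\smallskip

\noindent{\bf Proof:}
By (c), the commutator of $x$ and $y$ is $2\omega(x,y)$. Multiplying $xy$ by the central element $-\omega(x,y)$ therefore defines an abelian group law on $\hat T$. The subgroup $A$ is divisible, so there is a retraction onto $A$ which is a homomorphism for this law. Average it over $\hat W$ to obtain $\lambda$. Since $\lambda(x^r)=r\lambda(x)$ for $r\in\ZZ$, it vanishes on elements of finite order and on elements which $\hat W$ conjugates to their inverses. Now use (b) and (d). \qed

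\subsection{Proof of Theorem~\ref{thm:tensor}}
As the gallery is closed, the product $\prod_l\hat x_{i_l}(z_l)\hat s_{i_l}$ lies over $B$. So it lies in $\hat\mu\hat U$ for a unique $\hat\mu\in\hat T$, which does not involve $H$. We show that
\begin{equation}\label{eq:E}
E(H)\ =\ \lambda(\hat\mu)+\tfrac12\langle\hat\mu,\hat\mu\rangle.
\end{equation}

After multiplying $h$ by an element of $T$, we may assume that $\eta_0$ has a lift $\hat v_0\in\hat W$. Lift $h^{-1}g_0$ to $\hat U\hat v_0\hat U$. By (a) and (b), the calculation of \S\ref{sec:param} is valid in $\hat G$. It gives
$$
\hat U\,\hat v_0\hat\mu\,\hat U\ =\ \hat U\,\hat v_0\,\epsilon_1\cdots\epsilon_M\,\hat U,
$$
where $\epsilon_l=\hat h_{i_l}(p_l)$ at a stay and $\epsilon_l=\hat s_{i_l}$ otherwise.

Such a double coset determines its middle factor. To see this, suppose $\hat u\hat\eta\hat u'=\hat\eta z$ with $z\in A$. Then $u=\eta u'^{-1}\eta^{-1}$, and $u'$ is a product of root elements of $U\cap\eta^{-1}U\eta$. By (a), $\hat u=\hat\eta\hat u'^{-1}\hat\eta^{-1}$, so $z$ is trivial. Thus $\hat\mu=\epsilon_1\cdots\epsilon_M$.

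Let $\hat v_l\in\hat W$ be $\hat v_0$ times the factors $\hat s$ among $\epsilon_1,\ldots,\epsilon_l$. It lies over $v_l$, and
$$
\hat v_0\hat\mu\hat v_0^{-1}\ =\ \Bigl(\,\prod_{\text{stays }l}\hat v_l\,\hat h_{i_l}(p_l)\,\hat v_l^{-1}\Bigr)\cdot\hat v_M\hat v_0^{-1}.
$$
The last factor lies in $\hat W\cap\hat T$ and has valuation zero. The factor indexed by $l$ has valuation $-\beta_l^\vee\otimes\pi_l$. By Lemma~\ref{lem:lambda}, $\lambda$ vanishes on every factor. Hence
$$
\lambda(\hat\mu)=\tfrac12\sum_{j<l}(\beta_j^\vee,\beta_l^\vee)\,\pi_j\wedge\pi_l,\qquad
\langle\hat\mu,\hat\mu\rangle=\sum_{j,l}(\beta_j^\vee,\beta_l^\vee)\,\pi_j\otimes\pi_l .
$$
These two formulas give \eqref{eq:E}. \qed

\section{Construction of the split degenerations}

\subsection{The incidence variety}\label{sec:Z}
Fix $F_1$ and $F_2$ as in \eqref{eq:flags}. Let $Z$ be the variety of all $(H,F_3,\ldots,F_m)$ such that $H$ has position $w_j$ relative to $F_j$ for each $j$. It is a bundle of affine spaces over an intersection of two opposite Schubert cells. So it is geometrically integral, of dimension $n$. From now on $K$ denotes its function field. By Remark~\ref{rem:t}, $K$ is an extension of $k(a)$ of degree $c$, and the scheme \eqref{eq:int} over $k(a)$ is $\operatorname{Spec}K$.

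Let $p=(p_l)$ be the parameters of the flag $H\in X(K)$. Choose a valuation of $k(a)$ for which the $a_l$ have independent values, and extend it to $K$. Corollary~\ref{cor:indep} shows that there are $n$ parameters and that they are algebraically independent. So $K$ is also a finite extension of $k(p)$. The next lemma describes this extension.

\subsection{Lemma}\label{lem:unip}
{\em There are $b_1,\ldots,b_m\in U(k(p))$ such that the equation
\begin{equation}\label{eq:unip}
u_1b_1\,u_2b_2\cdots u_mb_m=1,\qquad u_j\in U_{w_j},
\end{equation}
has finitely many solutions over $\overline{k(p)}$, and one of them generates $K$ over $k(p)$.}
\smallskip

\noindent{\bf Proof:}
By a \emph{configuration} we mean a tuple $(H,g_0U,F_2,\ldots,F_m)$ in which $F_1=g_0B$, cyclically consecutive flags $F_j$ are opposite, and $H$ has position $w_j$ relative to $F_j$. The group $G$ acts simply transitively on the pairs $(g_0U,F_2)$. So over any field, configurations modulo $G$ are the points of an open subset of $Z$.

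Consider a configuration having the generic pattern. Translate it so that $H=B$ and $g_0=\eta_0$, a fixed representative of $w_1$ in $G(k)$. The translations preserving this normalization form the group $U_{w_1}$. All the $\eta_l$ are now determined by $p$.

Let the $j$th side run from step $l_0$ to step $l_1$. Consider the galleries of its type which start at $\eta_{l_0}U$ and have its pattern and parameters. One of these is obtained by taking $z'=0$ at every ascent. By \eqref{eq:sl2}, it ends at $b_j\eta_{l_1}U$, where
$$
b_j:=\prod_{\text{stays }l\text{ of side }j}\eta_{l-1}\,y_{i_l}(1/p_l)\,\eta_{l-1}^{-1}\ \in\ U(k(p)).
$$
By Corollary~\ref{cor:indep}(1), these galleries form an irreducible family of dimension $|w_j|$. The group $U_{w_j}$ fixes $H$ and $\eta_{l_0}U$, so it acts on the family. The action is free, because $\eta_{l_0}U\eta_{l_0}^{-1}$ acts simply transitively on the flags opposite to $\eta_{l_0}B$. For the same reason the orbits are closed, and an element carrying one gallery to another is rational over their field of definition. As $\dim U_{w_j}=|w_j|$, there is only one orbit.

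By induction on $j$, there are therefore unique $u_j\in U_{w_j}$ such that the $j$th side of our configuration ends at $u_1b_1\cdots u_jb_j\eta_{jN}U$. The gallery is closed exactly when $u_1b_1\cdots u_mb_m\in U_{w_1}$. Translation by $U_{w_1}$ multiplies $u_1$ on the left and leaves the other $u_j$ unchanged. So exactly one translate satisfies \eqref{eq:unip}.

Conversely, a solution of \eqref{eq:unip} defines a configuration with parameters $p$, by the same formulas. The pair $(p,u)$ and the corresponding point of $Z$ generate the same field over $k$. Applied to the generic point of $Z$, this gives a solution generating $K$. Applied to an arbitrary solution, it shows that $k(p,u)$ has transcendence degree at most $\dim Z=n$. So every solution is algebraic over $k(p)$, and there are finitely many. \qed

\subsection{Remark}
Suppose $G$ is simply laced and $\nu$ is a valuation of $K$ for which the $a_l$ have independent values. By Corollary~\ref{cor:indep}(3), the value groups of $k(a)$ and $k(p)$ have the same index in that of $K$. So for every Schubert problem, the ramification index of \eqref{eq:int} at $\nu$ equals that of \eqref{eq:unip}.

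\subsection{Balanced and unimodal problems}\label{sec:classes}
For the rest of this section, $G$ is simply laced. Call a problem \emph{balanced} if there are sets $\Phi^+=R_0\supset R_1\supset\cdots\supset R_r=\emptyset$ such that, for each $i<r$:
\begin{enumerate}
\item[(1)] every root in $R_i+\Phi^+$ lies in $R_i$, and every root in $R_i+R_i$ lies in $R_{i+1}$;
\item[(2)] $\sum_j\#(\Phi_{w_j}\cap R_i)=\#R_i$.
\end{enumerate}

Consider the lift of a problem on $G/P$, where $P=LU_P$. Then $U_{w_1}\supset U\cap L$, and $U_{w_j}\subset U_P$ for $j>1$. Grade the roots by the sum of their coefficients on the simple roots outside $L$. Form the $R_i$ by first removing the roots of $L$ by increasing height, and then the roots of $U_P$ by increasing degree. Condition (1) holds. Condition (2) says that in each positive degree, the $\Phi_{w_j}$ together have as many roots as $\Phi^+$.

This is automatic when $U_P$ is abelian, that is, when $G/P$ is minuscule. It also holds for Levi-movable problems. There, by definition, the Lie algebra of $U_P$ over $\mathbb C$ is a direct sum of $L$-translates of the Lie algebras of the $U_{w_j}\cap U_P$, and $L$ preserves the grading.

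Now let $G$ have type $A$, and consider a problem on any $G/P$. Let $D_j$ be the descent set of the $j$th condition, which is the set of dimensions of those subspaces of the unknown flag that the condition involves. Write $D\succeq D'$ if $d\geq d'$ for all $d\in D$ and $d'\in D'$. Call the problem \emph{unimodal} if there is an $s$ such that
$$
D_j\succeq D_l\ \text{ for }j<l\leq s,\qquad\text{and}\qquad D_l\succeq D_j\ \text{ for }s<j<l.
$$
This property depends on the order in which the conditions are assigned to the flags \eqref{eq:flags}.

\subsection{Theorem}\label{thm:birational}
{\em If the problem is balanced or unimodal, then $K=k(p)$.}

\subsection{Theorem}\label{thm:split}
{\em Let $G$ be simply laced over any field $k$, and let the problem be balanced or unimodal. There are finitely many bases $(\gamma_1,\ldots,\gamma_n)$ of $\ZZ^n$ with the following properties.
\begin{enumerate}
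\item[(1)] For every total group order on $\ZZ^n$, one of the bases consists of positive elements. In particular, the dual cones of the bases cover $\RR^n$.
\item[(2)] For each basis, put $q_i=a^{\gamma_i}$. Then \eqref{eq:int} is transverse, and all of its $c$ points are rational over the fraction field of $k[[q_1,\ldots,q_n]]$.
\end{enumerate}}

\subsection{Theorem}\label{thm:real}
{\em Suppose in addition that $k$ is complete for a nontrivial absolute value, for instance $k=\RR$. For $a\in(k^\times)^n$ put $\Log a:=(\log|a_1|,\ldots,\log|a_n|)$. There are finitely many rational hyperplanes through the origin of $\RR^n$, and a constant $C$, with the following property. If $\Log a$ has distance greater than $C$ from each hyperplane, then \eqref{eq:int} is transverse and consists of $c$ points rational over $k$.}

\subsection{Proof of Theorem~\ref{thm:split} using Theorem~\ref{thm:birational}}\label{sec:proofsplit}
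Fix a total group order on $\ZZ^n$. We first note that any finite set of positive elements lies in the monoid generated by some basis of positive elements. Choose a complete unimodular fan in the dual space such that each given element has constant sign on each cone. On any finite set of nonzero vectors, the signs prescribed by the order are those of a real linear functional, because positive elements satisfy no positive linear relation. Choose such a functional for the given elements together with the facet normals of the fan. It is interior to a maximal cone, and the basis dual to that cone has the required property.

Embed $k(a)$ in the field $k((\ZZ^n))$ of Hahn series for this order, so that $\nu(a^\gamma)=\gamma$. Extend $\nu$ to an algebraic closure $\KK$. A solution over $\KK$ is a $k(a)$-embedding $K\to\KK$. Fix one.

By Corollary~\ref{cor:indep}, the $\pi_l=\nu(p_l)$ are independent. Since $K=k(p)$, the value group of $K$ is the lattice they generate. This lattice therefore contains $\ZZ^n$, and it equals $\ZZ^n$ because $\det S=\pm1$. So for each $\gamma\in\ZZ^n$ there is a unique Laurent monomial $p^{[\gamma]}$ in the $p_l$ with value $\gamma$. Every nonzero $f\in K$ can then be written as
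\begin{equation}\label{eq:lead}
f\ =\ \kappa\,p^{[\nu(f)]}\,\frac{1+\phi}{1+\psi},
\end{equation}
where $\kappa\in k^\times$, and $\phi$, $\psi$ are finite $k$-linear combinations of monomials $p^{[\gamma]}$ with $\gamma>0$. Say that a basis of positive elements is \emph{adapted} to $f$ if its monoid contains all these $\gamma$.

Choose a basis $\gamma_1,\ldots,\gamma_n$ adapted to $a_1,\ldots,a_n$, for all of the finitely many solutions at once. Put $q_i=a^{\gamma_i}$ and, for our fixed solution, $r_i=p^{[\gamma_i]}$. Then $k(a)=k(q)$ and $K=k(r)$. By \eqref{eq:lead},
\begin{equation}\label{eq:etale}
q_i\ =\ r_i\,e_i(r_1,\ldots,r_n),\qquad i=1,\ldots,n,
\end{equation}
where each $e_i$ is a rational function over $k$ which is regular and nonzero at the origin.

The Jacobian of \eqref{eq:etale} is invertible at the origin. Hence $K$ is separable over $k(a)$, so \eqref{eq:int} is transverse and there are exactly $c$ solutions. Also, \eqref{eq:etale} has a formal inverse $r'$, whose coordinates lie in the maximal ideal of $k[[q]]\subset k((\ZZ^n))$.

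Both $r$ and $r'$ have coordinates of positive value, and
$$
r_i-r_i'\ =\ q_i\bigl(e_i(r)^{-1}-e_i(r')^{-1}\bigr).
$$
The right side has value at least $\gamma_i+\min_j\nu(r_j-r_j')$. If $r\neq r'$, this is impossible for an index $i$ attaining the minimum. So $r=r'$, and the solution is rational over the fraction field of $k[[q]]$. This proves (2) for the chosen basis.

The total group orders form a closed subset of the compact space $\{+,-\}^{\ZZ^n-\{0\}}$. The orders making a given basis positive form an open subset. Hence finitely many of the bases we have constructed suffice for (1). \qed
\smallskip

The proof shows that a solution is determined by its vector $\pi=(\pi_l)$, since $\pi$ determines the monomials $r_i$ and the equations \eqref{eq:etale}. It also shows that, before invoking compactness, we may require the monoid of each basis to contain any further finite set of positive elements.

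\subsection{Proof of Theorem~\ref{thm:real}}
By Theorem~\ref{thm:split}, there is a nonzero Laurent polynomial $\Delta(a)$ such that \eqref{eq:int} is transverse with $c$ geometric points wherever $\Delta\neq0$. If the problem was lifted from $G/P$, we require the same of the original problem. By Theorem~\ref{thm:birational}, there is a nonzero Laurent polynomial $\Theta(p)$ such that $p\mapsto(a,H)$ is defined and injective wherever $\Theta\neq0$, with $a$ in the torus and $H$ in the open Schubert cells.

In \S\ref{sec:proofsplit}, choose each basis to be adapted also to $\Delta$ and $\Theta$, for every solution. For any two solutions, with vectors $\pi\neq\pi'$, require also that some nonzero difference $\pi_l-\pi'_l$, or its negative, lies in the monoid of the basis.

Fix one basis. By the inverse function theorem, each of the $c$ maps \eqref{eq:etale} is invertible near the origin of $k^n$. So if $a\in(k^\times)^n$ and all $|a^{\gamma_i}|$ are sufficiently small, we obtain $c$ points $p\in(k^\times)^n$ lying over $a$. By \eqref{eq:lead}, neither $\Theta$ nor $\Delta$ vanishes at them. For each of these points, $p_l/a^{\pi_l}$ tends to a nonzero constant as all $a^{\gamma_i}$ tend to 0. So for any two of them, the ratio of some pair of corresponding coordinates tends to $0$ or $\infty$. The points are therefore distinct, and they give $c$ distinct $k$-points of \eqref{eq:int}.

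Choose $C$ so that, for each of the finitely many bases, this conclusion holds when all $|a^{\gamma_i}|<e^{-C}$. Take the hyperplanes orthogonal to the members of these bases. Suppose $\Log a$ has distance greater than $C$ from each. Order $\ZZ^n$ by the functional $\gamma\mapsto-\log|a^\gamma|$, breaking ties lexicographically. Some basis is positive for this order. For that basis, each $-\log|a^{\gamma_i}|$ is nonnegative, and hence greater than $C$. \qed

\subsection{Proof of Theorem~\ref{thm:birational}}
By Lemma~\ref{lem:unip}, it suffices to show that a solution $u=(u_j)$ of \eqref{eq:unip} over $\overline{k(p)}$ is rational over $k(p)$. We know that $u$ is isolated.

Suppose the problem is balanced. Let $U^i$ be the normal subgroup of $U$ with roots $R_i$. As $G$ is simply laced, the commutator relations show that $U^i/U^{i+1}$ is a vector group on which $U$ acts linearly. Let $\Sigma_i$ be the set of solutions of \eqref{eq:unip} modulo $U^i$, a closed subset of $\prod_jU_{w_j}/(U_{w_j}\cap U^i)$.

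By condition (2), the preimage of $\Sigma_i$ in $\prod_jU_{w_j}$ is a bundle of affine spaces of dimension $\#R_i$ over $\Sigma_i$. On this preimage, the left side of \eqref{eq:unip} takes values in $U^i$. So $\Sigma_r$ is cut out of the preimage by $\#R_i$ equations. Since $u$ is isolated in $\Sigma_r$, Krull's theorem shows that its image is isolated in every $\Sigma_i$.

Assume inductively that the image of $u$ in $\Sigma_i$ is rational. Choose rational lifts $u_j^0\in U_{w_j}$, and write $u_j=u_j^0\delta_j$ with $\delta_j\in U_{w_j}\cap U^i$. Modulo $U^{i+1}$, equation \eqref{eq:unip} is an inhomogeneous linear system over $k(p)$ in the $\delta_j$. Its solutions form the fibre of $\Sigma_{i+1}\to\Sigma_i$, which has an isolated point. So the solution is unique, and hence rational. This completes the induction.

Suppose instead that the problem is unimodal, and regard $U$ as a group of unitriangular matrices. If the problem is lifted from $G/P$, write $u_1=\theta u_1'$ with $\theta\in U\cap L$ and $u_1'\in U_{w_1}\cap U_P$. Reducing \eqref{eq:unip} modulo $U_P$ shows that $\theta$ is rational. Conjugating the equation by $\theta$ and replacing $b_m$ by $b_m\theta$, we may assume that $u_j\in U_{w_j}\cap U_P$ for all $j$.

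Let $I(D)$ be the span of the matrix units $E_{xy}$ with $x\leq d<y$ for some $d\in D$. It is stable under conjugation by $U$, and $I(D)I(D')=0$ when $D\succeq D'$. We have $U_{w_j}\cap U_P=1+\mathfrak n_j$ for a linear subspace $\mathfrak n_j\subset I(D_j)$. Moving the $b_j$ to the right turns \eqref{eq:unip} into
$$
\tilde u_1\cdots\tilde u_m\,b=1,\qquad\text{that is,}\qquad
b\,\tilde u_1\cdots\tilde u_s=\tilde u_m^{-1}\cdots\tilde u_{s+1}^{-1}.
$$
Here $b$ is rational, and $\tilde u_j$ ranges over a group $1+\tilde{\mathfrak n}_j$, where $\tilde{\mathfrak n}_j\subset I(D_j)$ is a rational conjugate of $\mathfrak n_j$. Put $\xi_j=\tilde u_j-1$ for $j\leq s$, and $\xi_j=\tilde u_j^{-1}-1$ for $j>s$. By unimodality, all products of two or more $\xi_j$ on either side vanish. The equation becomes
$$
b\,(1+\xi_1+\cdots+\xi_s)\ =\ 1+\xi_{s+1}+\cdots+\xi_m,\qquad\xi_j\in\tilde{\mathfrak n}_j .
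$$
This is a linear system over $k(p)$ with an isolated solution, so that solution is rational. \qed

\section{Link to chains in the Bruhat order}\label{sec:chains}

The matrix $\mathsf E$ can be read from chains in the Bruhat order. Consider the $j$th side, and let $\sigma_l\in W$ be the product of the simple reflections of that side up to step $l$. The elements $v_l\sigma_l^{-1}$ run from $w_j$ to $w_{j+1}w_0$. They do not change at an ascent or a descent. At a stay, the element is multiplied on the left by the reflection in $\beta_l$. This lowers its length, because $\sigma_{l-1}v_{l-1}^{-1}\beta_l=-\sigma_{l-1}\alpha_{i_l}$ is negative.

By Corollary~\ref{cor:indep}(1), the side has $N-|w_j|-|w_{j+1}|=\ell(w_j)-\ell(w_{j+1}w_0)$ stays. So its roots $\beta_l$ are the labels of a saturated chain from $w_j$ down to $w_{j+1}w_0$. The matrix $\mathsf E$ is the triangular half of the Gram matrix of the coroots labelling these $m$ chains. The matrix $\mathsf E_0$ arises in the same way from the trivial problem $H=F_1$.

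Now suppose that $G$ is simply laced and the problem is balanced or unimodal. Then each $t_l$ is a rational function of $p$. For $\pi\in\RR^n$, let $\nu_\pi$ be the monomial valuation of $k(p)$ with $\nu_\pi(p_l)=\pi_l$. The tropicalization $\Psi(\pi):=(\nu_\pi(t_l))_l$ is a continuous piecewise linear map with integer coefficients.

\subsection{Theorem}
{\em Every linear piece of $\Psi$ has the form $S^{-1}$, where $S\in GL_n(\ZZ)$ and $S^{\mathsf T}\mathsf ES=\mathsf E_0$. If the coordinates of $\tau\in\RR^n$ are linearly independent over $\QQ$, then $c=\#\Psi^{-1}(\tau)$.}
\smallskip

\noindent{\bf Proof:}
Each domain of linearity has an interior point $\pi$ whose coordinates are independent over $\QQ$. Let $L$ be the integer matrix of $\Psi$ there. Theorem~\ref{thm:tensor}, applied to $\nu_\pi$, gives $\mathsf E=L^{\mathsf T}\mathsf E_0L$. Both $\mathsf E$ and $\mathsf E_0$ are unitriangular, so $L\in GL_n(\ZZ)$.

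If $\Psi(\pi)=\tau$, then the coordinates of $\tau$ are integer combinations of those of $\pi$. So the coordinates of $\pi$ are independent, and $\nu_\pi$ extends the valuation of $k(a)$ in which $t$ has value $\tau$. Every extension of that valuation to $K$ is induced by a solution over the field $\KK$ of \S\ref{sec:proofsplit}. We saw there that each solution induces a monomial valuation in $p$, and that the $c$ solutions have distinct vectors $\pi$. \qed
\smallskip

Thus each generic direction of degeneration labels the solutions, without repetition, by integer matrices carrying the form of one system of chains to that of another. For Grassmannians, this presents every Littlewood--Richardson number as the number of sheets of a volume-preserving piecewise linear map.

\appendix
\section{Two examples}

\subsection{Four lines}
Let $G=SL_4$, and ask for the 2-planes meeting the 2-planes of $F_1,\ldots,F_4$ nontrivially. Use the words $(1,3,2,1,3,2)$ for $Y_2$ and $(2,1,3,2,1,3)$ for $Y_3$. The first two factors of $Y_2$ act by a change of basis, and the last two factors of $Y_3$ do not move the 2-plane of $F_4$. Call the remaining parameters $a_1,\ldots,a_8$.

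The third and fourth planes are graphs of linear maps from the second plane to the first. Solutions correspond to singular members of the pencil spanned by these two maps. Multiplying out, this pencil is equivalent to
$$
s\begin{pmatrix}a_1a_2&a_1+a_4\\-a_1a_2a_3&-a_1a_3\end{pmatrix}
-\begin{pmatrix}-a_6a_8&a_5+a_8\\-a_6a_7a_8&a_7a_8\end{pmatrix}.
$$
Its determinant has discriminant $(\mu_1+\cdots+\mu_6)^2-4\mu_1\mu_2$, where $\mu_1,\ldots,\mu_6$ are the monomials
$$
a_1a_2a_3a_5,\quad a_4a_6a_7a_8,\quad a_1a_2a_7a_8,\quad a_1a_3a_6a_8,\quad a_1a_6a_7a_8,\quad a_1a_2a_3a_8 .
$$
Let $\mu$ be the largest $|\mu_i|$, and let $\rho$ be the sum of the other five. If $\mu>6\rho$, the discriminant is at least $(\mu-\rho)^2-4\mu\rho>0$. Both solutions are then real, for all signs of the $a_i$. So in Theorem~\ref{thm:real} we may take the hyperplanes $\log|\mu_i|=\log|\mu_j|$.

\subsection{Three Lagrangian planes}
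Let $G=Sp_4$ over $\RR$, and ask for the Lagrangian planes meeting those of $F_1,F_2,F_3$ nontrivially. The third plane is the graph of a binary quadratic form, and the two solutions correspond to its isotropic lines.

As $F_2$ and $F_3$ are opposite for all $a$ in the complex torus, the discriminant of this form is a constant times a monomial. Some exponent of the monomial is odd, because $Z$ is geometrically irreducible. So in half of the orthants there are no real solutions. The parabolic subgroup here has abelian unipotent radical, so Theorem~\ref{thm:real} does not extend to groups which are not simply laced.

\begin{thebibliography}{RSSS}

\bibitem[BK]{BK} P. Belkale and S. Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. 166 (2006).

\bibitem[BL]{BL} P. B\"urgisser and A. Lerario, \emph{Probabilistic Schubert calculus}, J. Reine Angew. Math. 760 (2020).

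\bibitem[De]{De} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985).

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[HY]{HY} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem[KP]{KP} S. Karp and K. Purbhoo, \emph{Universal Pl\"ucker coordinates for the Wronski problem and positivity in real Schubert calculus}, arXiv:2309.04645.

\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Total positivity in reductive groups}, in Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994.

\bibitem[MR]{MR} B. R. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004).

\bibitem[Ma]{Ma} H. Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969).

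\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz}, Ann. of Math. 170 (2009).

\bibitem[Pu]{Pu} K. Purbhoo, \emph{Reality and transversality for Schubert calculus in $OG(n,2n+1)$}, Math. Res. Lett. 17 (2010).

\bibitem[RSSS]{RSSS} J. Ruffo, Y. Sivan, E. Soprunova and F. Sottile, \emph{Experimentation and conjectures in the real Schubert calculus for flag manifolds}, Experiment. Math. 15 (2006).

\bibitem[So]{So} F. Sottile, \emph{Pieri's formula via explicit rational equivalence}, arXiv:alg-geom/9601006.

\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.

\bibitem[V1]{V1} R. Vakil, \emph{A geometric Littlewood--Richardson rule}, Ann. of Math. 164 (2006).

\bibitem[V2]{V2} R. Vakil, \emph{Schubert induction}, Ann. of Math. 164 (2006).

\end{thebibliography}

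\end{document}
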